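\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}(2,\R)}
\newcommand{\SO}{\operatorname{SO}(2,\R)}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\avg}{\operatorname{avg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Spectral gap for nilpotent covers]{A uniform gap in the Lyapunov spectrum of nilpotent covers of a translation surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
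Consider a translation surface with trivial Forni subspace, for instance any surface of genus two or a generic surface of any stratum. We prove that the second Kontsevich--Zorich exponent is bounded away from $1$ uniformly over all its finite unramified covers whose monodromy is nilpotent of a given class.

The proof rests on a variational formula for the resolvent of the Laplacian of a flat bundle along a Teichm\"uller disk. We deduce that circle averages contract the Sobolev norm of order $-1/2$, uniformly over all such bundles, if and only if the Forni subspace is trivial.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Glue the opposite sides of a regular octagon, cut the resulting surface along a non-separating curve, and join $n$ copies of it in a necklace. Heat needs a time of order $n^2$ to spread around this necklace. A straight line in a typical direction also equidistributes on it, and the error in its ergodic integrals at time $T$ is $T^{\lambda_2+o(1)}$. Here $\lambda_2$ is the second Lyapunov exponent of the Kontsevich--Zorich cocycle, see~\cite{Zorich}, \cite{Forni}, \cite{CE}. One might expect $\lambda_2$ to approach $1$ as the necklace gets longer. We shall see that it does not, and that the same holds for nilpotent covers of any given class.

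G.~Forni~\cite{Forni} proved the spectral gap $\lambda_2<1$ for every ergodic probability measure of the Teichm\"uller flow. J.~Athreya and G.~Forni~\cite{AF} obtained a power saving, depending only on the stratum, for every surface in almost every direction. The gap is not uniform in the genus: $\lambda_2$ tends to $1$ along the hyperelliptic components~\cite{EKMZ} and along certain branched cyclic covers of the torus~\cite{EKZ}. This raises the problem of deciding for which families of covers of a fixed surface the gap is uniform.

The closest earlier results concern cohomology with twisted coefficients. For flat line bundles, a gap was obtained by A.~Bufetov and B.~Solomyak~\cite{BS} and by G.~Forni~\cite{Fornitwisted} in their work on effective weak mixing. Their estimates degenerate near the trivial bundle, so they are combined with a proof that the orbit of the bundle often stays away from it. This approach is suited to abelian covers of a generic surface. Non-abelian coefficients are studied in~\cite{FGLM}. For pseudo-Anosov maps with a singularity of odd order, C.~McMullen~\cite{McMullen} proved a gap between homological and topological entropy which is uniform over all unramified covers. In these gap estimates the gain comes from the absence of almost parallel sections. Large nilpotent covers always have such sections, and their irreducible summands can have unbounded rank.

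In this paper we solve the problem for nilpotent covers of bounded class. Our main result (Theorem~\ref{thm:covers} in \S\ref{ss:covers}) is the following. \emph{If no non-zero real cohomology class of $(X,\omega)$ has constant Hodge norm along the $\SL$-orbit, then for every $s\geq1$ there is $c>0$ such that
$$
\lambda_2(\tilde X,\tilde\omega)\leq 1-c
$$
for all connected finite unramified covers $\tilde X\to X$ whose monodromy group is nilpotent of class at most $s$.} The hypothesis holds for every surface of genus two, and for almost every surface of every stratum. The same bound holds for all flat Euclidean bundles with such monodromy and no parallel sections, with no Diophantine condition (Theorem~\ref{thm:twisted} in \S\ref{ss:twisted}). We do not settle the problem for arbitrary covers; see Problem~\ref{pb:all}.

We do not try to avoid almost parallel sections. Instead we follow the quadratic form $\langle\ell,\Delta^{-1/2}\ell\rangle$, which gives them a large weight, along the Teichm\"uller disk. We prove that it is superharmonic, and that circle averages contract it by a factor independent of the bundle (Theorem~\ref{thm:contraction} in \S\ref{ss:statement}). At low frequencies the contraction comes from the second fundamental form of the \emph{untwisted} Hodge bundle. On the torus this inequality reduces to the contraction of $\|v\|^{-1}$, $v\in\R^2$, used by A.~Eskin, G.~Margulis and S.~Mozes~\cite{EMMo}.

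The article is organized as follows. In \S\ref{s:hodge} we introduce the twisted Hodge bundle and prove the variational formula. In \S\ref{s:contraction} we prove the contraction inequality, and in \S\ref{s:exponents} we derive the bounds on Lyapunov exponents. In Appendix~\ref{s:examples} we show that the hypothesis on $(X,\omega)$ is necessary for the contraction inequality, and that the main result fails for branched covers.

\section{The twisted Hodge bundle}
\label{s:hodge}

\subsection{Flat bundles and the Kontsevich--Zorich cocycle}

Let $(X,\omega)$ be a translation surface of genus $g\geq2$ and of unit area. Let $\Sigma$ be the set of zeroes of $\omega$, let $z=x+iy$ be a flat coordinate, and let $dA$ be the area form. We write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. For $h\in\SL$ we regard $h\omega$ as another flat structure on the same surface $X$, with the same area form. Let $G_t=\operatorname{diag}(e^t,e^{-t})$ and let $R_\theta$ be the rotation by $\theta$. For a function $F$ on the hyperbolic plane $\SO\backslash\SL$ we set
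$$
A_tF(h)=\frac1{2\pi}\int_0^{2\pi}F(G_tR_\theta h)\,d\theta\,.
$$

By a \emph{flat bundle} $V$ we mean the real vector bundle on the closed surface $X$ associated with an orthogonal representation $\rho$ of $\pi_1(X)$ on a finite-dimensional Euclidean space $V_0$. We call $V$ \emph{$s$-admissible} if it has no non-zero parallel section and the image of $\rho$ is nilpotent of class at most $s$. This property does not depend on a marking of $X$, and it passes to $V\oplus\dots\oplus V$.

The $L^2$ product of sections with respect to $dA$ is denoted by $\langle\cdot,\cdot\rangle$, as is the product in the fibers. For $V$-valued $1$-forms we put
$$
(\sigma,\sigma')_h=\int_X\langle\sigma\wedge\ast_h\sigma'\rangle\,,\qquad \|\sigma\|_h^2=(\sigma,\sigma)_h\,,
$$
where $\ast_h$ is the Hodge star of $h\omega$. The index is omitted when $h$ is the identity. Let $W(V)$ be the completion of the Lipschitz sections for the norm $\|u\|_W^2=\|u\|^2+\|du\|^2$. As a vector space it does not depend on $h$. By the Stokes theorem,
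\begin{equation}
\label{eq:stokes}
\int_X\langle du\wedge du'\rangle=0\qquad\text{for all }u,u'\in W(V)\,.
\end{equation}
The quadratic form $\|du\|_h^2$ on $W(V)$ defines the Laplacian $\Delta_h$. It has discrete spectrum, and it is invertible if $V$ has no parallel section.

The \emph{Hodge norm} $\|c\|_h$ of a class $c\in H^1(X,V)$ is the norm of its harmonic representative for $h\omega$. The twisted Kontsevich--Zorich cocycle is the identity map of $H^1(X,V)$, measured in these norms. Its operator norm is
$$
\|G^V(h)\|=\sup\{\|c\|_h : c\in H^1(X,V),\ \|c\|=1\}\,.
$$
Comparing norms of forms gives $e^{-t}\leq\|G^V(G_tR_\theta)\|\leq e^t$ for $t\geq0$.

\subsection{The second fundamental form and the Forni subspace}
\label{ss:forni}

For a non-zero class $\xi\in H^1(X,\R)$, the function $h\mapsto\log\|\xi\|_h$ is real-analytic and subharmonic on the hyperbolic plane. This follows from Forni's variational formulas~\cite[\S\S2--3]{Forni}. Their expression in terms of the second fundamental form of the Hodge bundle is given in~\cite[\S2]{FMZ}. Hence the symmetric bilinear form
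$$
P_\omega(\xi,\alpha)=\frac1{2\pi}\int_0^{2\pi}(\xi,\alpha)_{G_1R_\theta}\,d\theta-(\xi,\alpha)
$$
on $H^1(X,\R)$ is positive semi-definite. We call its kernel the \emph{Forni subspace} of $(X,\omega)$ (compare~\cite{AEM}).

\begin{lemma}
\label{lem:forni}
A class $\xi$ belongs to the Forni subspace if and only if $\|\xi\|_h$ is independent of $h\in\SL$.
\end{lemma}

\begin{proof}
Let $\xi\neq0$ and $f=\log\|\xi\|_h$. The hyperbolic Laplacian of $e^{2f}$ is at least $4e^{2f}|\operatorname{grad}f|^2$. If $P_\omega(\xi,\xi)=0$, then the subharmonic function $e^{2f}$ is harmonic inside the circle over which we average. So $f$ is constant there, and everywhere by analyticity. The converse is clear.
\end{proof}

We shall use two facts about an arbitrary surface $(X,\omega)$. By~\cite{EMM}, its orbit closure $\cM$ is the support of an ergodic $\SL$-invariant probability measure $\nu_\cM$, and
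\begin{equation}
\label{eq:EMM}
\lim_{T\to\infty}\frac1T\int_0^T\frac1{2\pi}\int_0^{2\pi}f(G_tR_\theta\omega)\,d\theta\,dt=\int f\,d\nu_\cM
\end{equation}
for every compactly supported continuous function $f$ on the stratum. By~\cite{CE}, for almost every $\theta$ the conclusion of the Oseledets theorem holds for the untwisted cocycle along $G_tR_\theta\omega$, with the exponents of $\nu_\cM$. We denote the non-negative ones by $1=\lambda_1>\lambda_2\geq\dots\geq\lambda_g$, and write $\lambda_i(X,\omega)$ when necessary.

\begin{remark}
\label{rem:examples}
A class of constant norm has exponent zero, so the Forni subspace is trivial whenever $\lambda_g>0$. This holds for almost every surface in every stratum~\cite{Forni} and for every surface of genus two~\cite{Bainbridge}.
\end{remark}

\subsection{An identity for circle averages}

Fix $t>0$ and let $r=\tanh t$. The complex structure of $G_tR_\theta\omega$ has Beltrami coefficient $re^{i\varphi}$ with $\varphi=-2\theta$. We index by $\varphi$ the objects attached to this structure, and we write $\avg$ for the mean over $\varphi\in[0,2\pi]$. For a real form $\sigma=a\,dz+\bar a\,d\bar z$ one has
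\begin{equation}
\label{eq:norm}
\|\sigma\|_\varphi^2=\frac4{1-r^2}\,\|\bar a-re^{i\varphi}a\|^2\,.
\end{equation}
Let $\sigma=(\sigma_\varphi)$ be a square-integrable family of real $V$-valued $1$-forms, with Fourier expansion
$$
\sigma_\varphi=\sum_{k\in\mathbb Z}\hat\sigma_ke^{ik\varphi}\,,\qquad \hat\sigma_k=a_k\,dz+b_k\,d\bar z\,,\qquad b_k=\overline{a_{-k}}\,.
$$
We define three quadratic forms on such families, and use the same letters for their polarizations:
\begin{align*}
\cP(\sigma)&=\avg\|\sigma_\varphi\|^2_\varphi-\|\hat\sigma_0\|^2\,,\\
\cD(\sigma)&=\frac8{1-r^2}\sum_{k\geq1}\|b_k-ra_{k-1}\|^2\,,\\
\cW(\sigma)&=4\sum_{k\geq1}\big(\|a_k\|^2-\|b_k\|^2\big)=2i\sum_{k\geq1}\int_X\langle\hat\sigma_k\wedge\overline{\hat\sigma_k}\rangle\,.
\end{align*}
In the last expression the product in the fibers is extended bilinearly.

\begin{lemma}
\label{lem:identity}
One has $\cP=\cD+\cW$.
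\end{lemma}

\begin{proof}
By~\eqref{eq:norm} and the Parseval identity,
$$
\avg\|\sigma_\varphi\|_\varphi^2=\frac4{1-r^2}\sum_{k\in\mathbb Z}\|b_k-ra_{k-1}\|^2\,.
$$
For $k\leq0$ we write
$$
\|b_k-ra_{k-1}\|^2=\|rb_k-a_{k-1}\|^2+(1-r^2)\big(\|b_k\|^2-\|a_{k-1}\|^2\big)\,.
$$
By conjugation, $\|rb_k-a_{k-1}\|=\|b_{1-k}-ra_{-k}\|$. These terms, together with the terms $k\geq1$, give $\cD(\sigma)$. The remaining ones give $4\|b_0\|^2+\cW(\sigma)$, and $4\|b_0\|^2=\|\hat\sigma_0\|^2$.
\end{proof}

\begin{remark}
Telescoping energy identities for angular Fourier modes go back to V.~Guillemin and D.~Kazhdan~\cite{GK}. They have been used in recent work on geodesic flows of flat surfaces and irrational billiards, see for instance~\cite{FM}.
\end{remark}

\subsection{A variational formula for the resolvent}
\label{ss:resolvent}

Assume that $V$ has no parallel section. Fix an $L^2$ section $\ell$ and $\kappa>0$, and set
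$$
w=(\Delta+\kappa)^{-1}\ell\,,\qquad w_\varphi=(\Delta_\varphi+\kappa)^{-1}\ell\,,
$$
$$
Q_\kappa=\langle\ell,w\rangle=\|dw\|^2+\kappa\|w\|^2\,,\qquad E_\kappa=Q_\kappa-\avg\langle\ell,w_\varphi\rangle\,.
$$
We denote by $\hat w_k$ the Fourier coefficients of $(w_\varphi)$, and by $dw_\bullet$ the family $(dw_\varphi)$.

\begin{lemma}
\label{lem:resolvent}
The following formula holds:
\begin{equation}
\label{eq:resolvent}
E_\kappa=\cD(dw_\bullet)+\|d(\hat w_0-w)\|^2+\kappa\avg\|w_\varphi-w\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle\ell,w_\varphi\rangle=2\langle\ell,w_\varphi\rangle-\|dw_\varphi\|_\varphi^2-\kappa\|w_\varphi\|^2$, and $\cW(dw_\bullet)=0$ by~\eqref{eq:stokes}. By Lemma~\ref{lem:identity}, the mean of $\langle\ell,w_\varphi\rangle$ is therefore
$$
\big(2\langle\ell,\hat w_0\rangle-\|d\hat w_0\|^2-\kappa\|\hat w_0\|^2\big)-\cD(dw_\bullet)-\kappa\avg\|w_\varphi-\hat w_0\|^2\,.
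$$
The expression in brackets equals $Q_\kappa-\|d(\hat w_0-w)\|^2-\kappa\|\hat w_0-w\|^2$. It remains to note that $\avg\|w_\varphi-\hat w_0\|^2+\|\hat w_0-w\|^2=\avg\|w_\varphi-w\|^2$.
\end{proof}

Our main object is the function
$$
\cN_\ell(h)=\langle\ell,\Delta_h^{-1/2}\ell\rangle=\frac1\pi\int_0^\infty\langle\ell,(\Delta_h+\kappa)^{-1}\ell\rangle\,\frac{d\kappa}{\sqrt\kappa}\,.
$$
It is continuous in $h$, since the forms $\|du\|^2_h$ for nearby $h$ differ by a factor close to $1$. Lemma~\ref{lem:resolvent}, applied at every point of the orbit, gives $A_t\cN_\ell\leq\cN_\ell$ for all $t$. Thus \emph{$\cN_\ell$ is superharmonic}.

\section{A uniform contraction inequality}
\label{s:contraction}

\subsection{Statement of the inequality}
\label{ss:statement}

The form $P_\omega$ depends continuously on $\omega$ and is invariant under rotations. So a surface with trivial Forni subspace has a relatively compact, open, $\SO$-invariant neighborhood $\cU$ in its stratum on whose closure $P_\omega$ is positive definite. We call such a set $\cU$ \emph{non-degenerate}.

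\begin{theorem}
\label{thm:contraction}
Let $\cU$ be non-degenerate and let $s\geq1$. There is $\delta>0$ such that for every $(X,\omega)\in\cU$, every $s$-admissible bundle $V$ on $X$ and every $L^2$ section $\ell$ of $V$,
\begin{equation}
\label{eq:contraction}
\frac1{2\pi}\int_0^{2\pi}\langle\ell,\Delta_{G_1R_\theta}^{-1/2}\ell\rangle\,d\theta\leq(1-\delta)\,\langle\ell,\Delta^{-1/2}\ell\rangle\,.
\end{equation}
\end{theorem}

Throughout this section we use the notation of \S\ref{ss:resolvent} with $t=1$, and we write $\cN=\langle\ell,\Delta^{-1/2}\ell\rangle$. The constants $C$, $C_1$, $C_2$, and those implied by $O(\cdot)$, depend only on $\cU$ and $s$. Two observations account for this uniformity. First, the surfaces of $\cU$ are uniformly bi-Lipschitz to one another, so all auxiliary choices can be made with uniform bounds. Second, the Poincar\'e and trace inequalities are only applied on sets where $V$ is trivialized. They hold componentwise, with constants independent of the rank.

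We measure the part of $\ell$ at frequency about $\sqrt\kappa$ by
$$
K_\kappa=\inf_{u\in W(V)}\big(\|du\|^2+\kappa\|w-u\|^2\big)=\langle\ell,\kappa\Delta(\Delta+\kappa)^{-3}\ell\rangle\,.
$$
By the spectral theorem,
\begin{equation}
\label{eq:integrals}
\int_0^\infty K_\kappa\frac{d\kappa}{\sqrt\kappa}=\frac\pi8\,\cN\,,\qquad \int_0^\infty Q_\kappa\frac{d\kappa}{\sqrt\kappa}=\pi\cN\,.
\end{equation}
We are going to bound $K_\kappa$ by a multiple of $E_\kappa$, up to errors whose integral is small.

\subsection{High frequencies}

The first estimate uses neither nilpotency nor the positivity of $P_\omega$.

\begin{lemma}
\label{lem:high}
For every integer $M\geq1$ and every $\kappa_0>0$ there is a constant $C(M,\kappa_0)$, which also depends on $\cU$, such that
$$
K_\kappa\leq C(M,\kappa_0)\,E_\kappa+\frac{C_1}M\,Q_\kappa\qquad\text{for all }\kappa\geq\kappa_0\,.
$$
\end{lemma}

\begin{proof}
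The term $k=1$ of $\cD(dw_\bullet)$ is a multiple of $\|\bar\partial\hat w_1-r\partial\hat w_0\|^2$. Put $v=\hat w_1/r$. By~\eqref{eq:resolvent},
\begin{equation}
\label{eq:ve}
\partial w=\bar\partial v+e\,,\qquad\text{where}\quad\|e\|^2+\kappa\|v\|^2\leq CE_\kappa\,.
\end{equation}

Let $l>0$ be a lower bound for the lengths of saddle connections on $\cU$, and let $d_\Sigma$ be the distance to $\Sigma$. Consider the $M$ radii
$$
\epsilon=5^{-i}\min\big(l/10,(M\kappa)^{-1/2}\big)\,,\qquad0\leq i<M\,.
$$
The corresponding sets $Y=\{\epsilon\leq d_\Sigma\leq4\epsilon\}$ are pairwise disjoint. We choose $\epsilon$ so that the Dirichlet energy of $w$ on $Y$ is at most $Q_\kappa/M$. The set $\{d_\Sigma\leq4\epsilon\}$ is a disjoint union of embedded cones, on each of which $V$ is trivial. On each cone let $m$ be the mean of $w$ over the annulus of $Y$ that it contains.

On $\{d_\Sigma\geq2\epsilon\}$ let $w^\epsilon$ be the convolution of $w$ with a standard mollifier of radius $\epsilon$, defined by translations and parallel transport. Let $\eta$ be a cut-off function equal to $0$ for $d_\Sigma\leq2\epsilon$ and to $1$ for $d_\Sigma\geq3\epsilon$, with $|d\eta|\leq1/\epsilon$. Set
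$$
u=\eta\,w^\epsilon+(1-\eta)\,m\,.
$$
Translations preserve area, so $\|w^\epsilon-w\|\leq\epsilon\|dw\|$ on the domain of $w^\epsilon$. Together with the Poincar\'e inequality on the cones, this gives
$$
\kappa\|u-w\|^2\leq C\kappa\epsilon^2\|dw\|^2\leq CQ_\kappa/M\,.
$$
On $\{d_\Sigma\leq3\epsilon\}$ the section $u$ depends only on the restriction of $w$ to $Y$. By the Poincar\'e inequality on the annuli, its energy there is at most $CQ_\kappa/M$. On $\{d_\Sigma\geq3\epsilon\}$ we have $|du|=2|\partial w^\epsilon|$, since $w$ is real. By~\eqref{eq:ve}, the energy of $u$ there is at most
$$
C\big(\epsilon^{-2}\|v\|^2+\|e\|^2\big)\leq C\big(1+(\kappa\epsilon^2)^{-1}\big)E_\kappa\,.
$$
Finally, $\kappa\epsilon^2\geq5^{-2M}\min(\kappa_0l^2/100,1/M)$.
\end{proof}

\subsection{Periods of slowly varying sections}

Choose standard generators $\gamma_1,\dots,\gamma_{2g}$ of $\pi_1(X)$. For $y\in V_0$ put
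$$
\nabla_jy=\rho(\gamma_j)y-y\,,\qquad|\nabla y|^2=\sum_j|\nabla_jy|^2\,,\qquad L=\sum_j\nabla_j^\ast\nabla_j\,.
$$
Note that $|\nabla_j^\ast y|=|\nabla_jy|$. Nilpotency enters our argument only through the next lemma.

\begin{lemma}
\label{lem:riesz}
If the image of $\rho$ is nilpotent of class at most $s$, then $|\nabla_i\nabla_jy|\leq C|Ly|$ for all $i$, $j$ and all $y\in V_0$.
\end{lemma}

\begin{proof}
We use the following theorem of G.~Alexopoulos~\cite[\S1]{Alexopoulos}. Let $\Gamma$ be a finitely generated nilpotent group, and let $p$ be a symmetric probability measure on $\Gamma$ whose support is finite, generates $\Gamma$ and contains the identity. Then the second order Riesz transforms $(\gamma-1)(\gamma'-1)(1-p)^{-1}$, for $\gamma,\gamma'$ in the support of $p$, are bounded on $\ell^2(\Gamma)$.

Take for $\Gamma$ the free nilpotent group of class $s$ on $\gamma_1,\dots,\gamma_{2g}$, and for $p$ the uniform measure on $\{1,\gamma_j^{\pm1}\}$, so that $L=(4g+1)(1-p)$. For a suitable $C$, the element $C^2L^2-(\nabla_i\nabla_j)^\ast\nabla_i\nabla_j$ of the group ring is then positive in the regular representation. Since $\Gamma$ is amenable, it is positive in every unitary representation, in particular in the complexification of $\rho$.
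\end{proof}

We view sections of $V$ as equivariant maps from the universal cover of $X$ to $V_0$. Fix a compactly supported Lipschitz function $\chi\geq0$ on the universal cover with $\sum_\gamma\chi(\gamma^{-1}p)=1$ for all $p$. Then $\int\chi\,dA=1$. Define
$$
Jy(p)=\sum_{\gamma\in\pi_1(X)}\chi(\gamma^{-1}p)\,\rho(\gamma)y\,,\qquad J^\ast u=\int\chi\,u\,dA\,.
$$
The section $Jy$ satisfies the pointwise bounds
\begin{equation}
\label{eq:J}
|Jy|\leq|y|\,,\qquad|d(Jy)|\leq C|\nabla y|\,,
\end{equation}
and $Jy=y+O(|\nabla y|)$ on any fixed compact set. By the Poincar\'e inequality, $u-J^\ast u$ has $L^2$ norm $O(\|du\|)$ on any fixed compact set. Hence
\begin{equation}
\label{eq:Jstar}
|J^\ast u|\leq\|u\|\,,\qquad|\nabla J^\ast u|\leq C\|du\|\,,\qquad\|u-JJ^\ast u\|\leq C\|du\|\,.
\end{equation}

For $u\in W(V)$ and $y\in V_0$, let $\xi(u,y)\in H^1(X,\R)$ be the untwisted class whose period on $\gamma_j$ is $\langle\nabla_jJ^\ast u,y\rangle$. Moving $\nabla_j$ to the other factor, we get
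\begin{equation}
\label{eq:xi}
\|\xi(u,y)\|\leq C\|u\|\,|\nabla y|\,.
\end{equation}
The next lemma says that the scalar form $\langle du,Jy\rangle$ behaves like a closed form in this class when $|\nabla y|$ is small. We denote the intersection pairing by a dot.

\begin{lemma}
\label{lem:periods}
For every closed scalar $1$-form $\beta$ of class $L^2$,
$$
\int_X\langle du,Jy\rangle\wedge\beta=\xi(u,y)\cdot[\beta]+O\big(\|du\|\,|\nabla y|\,\|\beta\|\big)\,.
$$
\end{lemma}

\begin{proof}
Suppose first that $\beta=d\psi$, with $\psi$ of mean zero. By~\eqref{eq:stokes}, applied to $u$ and $\psi Jy$, the integral equals $-\int\psi\,\langle du\wedge d(Jy)\rangle$. The bound follows from~\eqref{eq:J} and $\|\psi\|\leq C\|\beta\|$.

It remains to treat one closed form in each class of a basis of $H^1(X,\R)$. Take an annulus foliated by closed curves $c_\tau$, $0\leq\tau\leq1$, freely homotopic to $\gamma_j$. Let $\beta=d\tau$ on the annulus and $\beta=0$ elsewhere, with the orientation for which $\int\sigma\wedge\beta=\int_0^1(\int_{c_\tau}\sigma)\,d\tau$. Lift $c_\tau$ to a path from $p_\tau$ to $\gamma_jp_\tau$. Replacing $Jy$ by the constant $y$ along these paths produces an error $O(\|du\|\,|\nabla y|)$, and the integral becomes
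$$
\Big\langle\int_0^1u(p_\tau)\,d\tau\,,\ \nabla_j^\ast y\Big\rangle\,.
$$
By the trace and Poincar\'e inequalities, $\int_0^1u(p_\tau)\,d\tau=J^\ast u+O(\|du\|)$. This proves the formula.
\end{proof}

\subsection{Low frequencies}

We now use the positivity of $P_\omega$.

\begin{lemma}
\label{lem:key}
For every $y\in V_0$,
$$
\|\xi(w,y)\|\leq C\Big(\big(\sqrt{E_\kappa/\kappa}+\sqrt{Q_\kappa}\big)|\nabla y|+\big(\sqrt{E_\kappa}+\sqrt\cN\big)|y|\Big)\,.
$$
\end{lemma}

\begin{proof}
Write $\xi=\xi(w,y)$ and $\phi=Jy$, and let $\Theta$ be the expression multiplying $C$ in the statement. Take $\alpha\in H^1(X,\R)$ of unit norm. Let $\alpha_\ast$ and $\alpha_\varphi$ be its harmonic representatives for $\omega$ and for the structure indexed by $\varphi$. These forms are all cohomologous, so
$$
\hat\alpha_0=\alpha_\ast+d\psi_0\,,\qquad\hat\alpha_k=d\psi_k\quad(k\geq1)\,,\qquad\sum_{k\geq0}\|\psi_k\|_W^2\leq C\,.
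$$
We evaluate $\cP(dw_\bullet,\phi\alpha_\bullet)$ in two ways. We shall use the bound
$$
\avg\|dw_\varphi\|^2\leq C\avg\langle\ell,w_\varphi\rangle\leq CQ_\kappa\,.
$$

\emph{First way.} The form $\cD$ is positive semi-definite. By the Cauchy--Schwarz inequality, \eqref{eq:resolvent} and~\eqref{eq:J},
$$
|\cD(dw_\bullet,\phi\alpha_\bullet)|\leq C\sqrt{E_\kappa}\,|y|\,.
$$
The forms $\hat\alpha_k$ with $k\geq1$ are exact. Lemma~\ref{lem:periods}, applied to real and imaginary parts, gives
$$
|\cW(dw_\bullet,\phi\alpha_\bullet)|\leq C|\nabla y|\sum_{k\geq1}\|d\hat w_k\|\,\|d\psi_k\|\leq C\sqrt{Q_\kappa}\,|\nabla y|\,.
$$
By Lemma~\ref{lem:identity}, $\cP(dw_\bullet,\phi\alpha_\bullet)=O(\Theta)$.

\emph{Second way.} The form $\ast_\varphi\alpha_\varphi$ is closed. We apply Lemma~\ref{lem:periods} to it, and then~\eqref{eq:xi} to $w_\varphi-w$. This gives
$$
(dw_\varphi,\phi\alpha_\varphi)_\varphi=(\xi,\alpha)_\varphi+O\big((\|dw_\varphi\|+\|w_\varphi-w\|)\,|\nabla y|\big)\,.
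$$
By~\eqref{eq:resolvent}, the mean of the error over $\varphi$ is $O(\Theta)$. Again by~\eqref{eq:resolvent},
$$
(d\hat w_0,\phi\hat\alpha_0)=(dw,\phi\alpha_\ast)+(dw,d(\psi_0\phi))-(dw,\psi_0\,d\phi)+O\big(\sqrt{E_\kappa}\,|y|\big)\,.
$$
The first term on the right is $(\xi,\alpha)+O(\Theta)$ by Lemma~\ref{lem:periods}, and the third is $O(\Theta)$ by~\eqref{eq:J}. The second is at most $\|(\Delta+1)^{-1/2}\Delta w\|\,\|\psi_0\phi\|_W$ in absolute value. Here $\|\psi_0\phi\|_W\leq C|y|$, and
$$
\|(\Delta+1)^{-1/2}\Delta w\|^2\leq\langle\ell,(\Delta+1)^{-1}\ell\rangle\leq\cN\,,
$$
so this term is also $O(\Theta)$. Therefore $\cP(dw_\bullet,\phi\alpha_\bullet)=P_\omega(\xi,\alpha)+O(\Theta)$.

Comparing the two results, $P_\omega(\xi,\alpha)=O(\Theta)$ for every unit class $\alpha$. Since $P_\omega$ is uniformly positive definite on $\cU$, we get $\|\xi\|=O(\Theta)$.
\end{proof}

\begin{lemma}
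\label{lem:low}
For all $M\geq1$ and $\kappa>0$,
$$
K_\kappa\leq C_2\Big(ME_\kappa+\big(M\kappa+M^{-1}\big)Q_\kappa+\cN\Big)\,.
$$
\end{lemma}

\begin{proof}
Let $x=J^\ast w$, and let $x'$ be its projection to the spectral subspace of $L$ corresponding to $[0,M\kappa]$. Put $y_j=\nabla_jx'$. Then $|y_j|\leq|\nabla x'|$, and by Lemma~\ref{lem:riesz},
$$
|\nabla y_j|\leq C|Lx'|\leq C\sqrt{M\kappa}\,|\nabla x'|\,.
$$
We have $|\nabla x'|^2=\langle Lx,x'\rangle=\sum_j\langle\nabla_jx,y_j\rangle$, and the $j$-th summand is a period of $\xi(w,y_j)$. Lemma~\ref{lem:key} therefore gives
$$
|\nabla x'|^2\leq C\big(ME_\kappa+M\kappa Q_\kappa+\cN\big)\,.
$$
Moreover, by~\eqref{eq:Jstar},
$$
|x-x'|^2\leq\frac{|\nabla x|^2}{M\kappa}\leq\frac{CQ_\kappa}{M\kappa}\,,\qquad\|w-Jx\|^2\leq CQ_\kappa\,.
$$
It remains to take $u=Jx'$ in the definition of $K_\kappa$ and to use~\eqref{eq:J}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:contraction}}

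We integrate against $d\kappa/\sqrt\kappa$, using Lemma~\ref{lem:low} for $\kappa<\kappa_0$ and Lemma~\ref{lem:high} for $\kappa\geq\kappa_0$, with $\kappa_0=M^{-2}$. By~\eqref{eq:integrals},
$$
\frac\pi8\,\cN\leq\big(C(M,M^{-2})+C_2M\big)\int_0^\infty E_\kappa\frac{d\kappa}{\sqrt\kappa}+\frac{\pi C_1+(2\pi+2)C_2}M\,\cN\,.
$$
Fix $M$ so large that the last term is at most $\pi\cN/16$. The integral on the right equals $\pi\big(\cN-\avg\langle\ell,\Delta_\varphi^{-1/2}\ell\rangle\big)$. This gives~\eqref{eq:contraction}, with $\delta$ depending only on $\cU$ and $s$.\qed

\section{The Kontsevich--Zorich exponents}
\label{s:exponents}

\subsection{Exponents of flat bundles}
\label{ss:twisted}

We first show that the function $\cN_\ell$ controls the cocycle on the whole Teichm\"uller disk.

\begin{lemma}
\label{lem:hodge}
Let $V$ be a non-zero flat bundle without parallel sections. There are an integer $n$, a non-zero bounded section $\ell$ of $V^{\oplus n}$, and a constant $C_V$ such that
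$$
\|G^V(G_tR_\theta)\|\leq C_V\,e^t\,\cN_\ell(G_tR_\theta)^{1/3}\qquad\text{for all }t\geq0\text{ and all }\theta\,.
$$
\end{lemma}

\begin{proof}
Represent a basis of $H^1(X,V)$ by smooth closed forms $p_i\,dx+q_i\,dy$ vanishing near $\Sigma$, and let $\ell=(p_1,q_1,p_2,q_2,\dots)$. Let $h=G_tR_\theta$. In the flat coordinates of $h\omega$, the coefficients of these forms are linear combinations of $p_i$ and $q_i$ with coefficients bounded by $e^t$.

The Hodge norm of a closed form is the supremum of its products with harmonic forms of unit norm. The two coefficients of such a harmonic form have $L^2$ norm at most $1$ and are harmonic on $X\setminus\Sigma$ for $h\omega$. So it suffices to prove that
$$
|\langle p,f\rangle|\leq C_V\,\cN_\ell(h)^{1/3}
$$
for each component $p$ of $\ell$ and each section $f$ with these two properties.

Let $\epsilon>0$, and let $d_\Sigma$ be the distance to $\Sigma$ for $h\omega$. Take a cut-off function $\eta$ equal to $0$ for $d_\Sigma\leq\epsilon$ and to $1$ for $d_\Sigma\geq2\epsilon$, with Lipschitz constant $1/\epsilon$. The set $\{d_\Sigma\leq2\epsilon\}$ is covered by straight segments of length at most $2\epsilon$ issuing from $\Sigma$. Its area is thus at most $C\epsilon^2$, with $C$ depending only on $g$. Hence
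$$
|\langle p,(1-\eta)f\rangle|\leq C\epsilon\,\|p\|_\infty\,.
$$
Since $f$ is harmonic on the support of $\eta$, integration by parts gives $\|d(\eta f)\|_h=\|f\,d\eta\|_h\leq1/\epsilon$. For any $u\in W(V)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:duality}
\langle p,u\rangle^2\leq\langle p,\Delta_h^{-1/2}p\rangle\,\langle u,\Delta_h^{1/2}u\rangle\leq\cN_p(h)\,\|u\|\,\|du\|_h\,.
\end{equation}
Thus $|\langle p,\eta f\rangle|\leq(\cN_\ell(h)/\epsilon)^{1/2}$. We conclude by taking $\epsilon=\cN_\ell(h)^{1/3}$.
\end{proof}

\begin{theorem}
\label{thm:twisted}
Let $(X,\omega)$ have trivial Forni subspace and let $s\geq1$. There is $c>0$, depending only on $s$ and on the orbit closure $\cM$ of $(X,\omega)$, such that every non-zero $s$-admissible bundle $V$ satisfies
$$
\limsup_{t\to\infty}\frac1t\cdot\frac1{2\pi}\int_0^{2\pi}\log\|G^V(G_tR_\theta)\|\,d\theta\leq1-c\,.
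$$
\end{theorem}

\begin{proof}
Fix a non-degenerate set $\cU$ meeting $\cM$. Then $\nu_\cM(\cU)>0$. Let $\delta$ be given by Theorem~\ref{thm:contraction}, let $\ell$ be given by Lemma~\ref{lem:hodge}, and put $F=\log\cN_\ell$. The function $F$ is superharmonic, so $m(t)=A_tF(\mathrm{Id})$ is non-increasing.

Let $I(h)=1$ if $h\omega\in\cU$, and $I(h)=0$ otherwise. Theorem~\ref{thm:contraction}, applied to the surface $h\omega$, and the Jensen inequality give
$$
A_1F\leq F-\delta I\,.
$$
Each product $G_1R_\theta G_t$ belongs to $\SO\,G_{t'}\,\SO$ for some $0\leq t'\leq t+1$. So $A_tA_1F(\mathrm{Id})$ is an average of values $m(t')\geq m(t+1)$, and
$$
m(t)-m(t+1)\geq\delta\,A_tI(\mathrm{Id})\,.
$$
Integrating over $[0,T]$ and using the monotonicity of $m$, we obtain
$$
m(0)-m(T+1)\geq\delta\int_0^TA_tI(\mathrm{Id})\,dt\,.
$$
Since $\cU$ is open, \eqref{eq:EMM} implies that $\limsup m(t)/t\leq-\delta\,\nu_\cM(\cU)$. By Lemma~\ref{lem:hodge}, the theorem holds with $c=\delta\,\nu_\cM(\cU)/3$.
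\end{proof}

\subsection{Exponents of covers}
\label{ss:covers}

The monodromy group of a finite cover is the image of the fundamental group in the permutations of a fiber. The covers below need not be regular.

\begin{theorem}
\label{thm:covers}
Let $(X,\omega)$ be a translation surface of genus at least two with trivial Forni subspace, and let $s\geq1$. There is $c>0$, depending only on $s$ and on the orbit closure of $(X,\omega)$, such that
$$
\lambda_2(\tilde X,\pi^\ast\omega)\leq1-c
$$
for every connected finite unramified cover $\pi:\tilde X\to X$ whose monodromy group is nilpotent of class at most $s$.
\end{theorem}

\begin{proof}
The flat bundle $\pi_\ast\R$ is the orthogonal sum of the trivial line bundle and a bundle $V$. Since $\tilde X$ is connected, $V$ is $s$-admissible. The decomposition
$$
H^1(\tilde X,\R)=H^1(X,\R)\oplus H^1(X,V)
$$
is Hodge-orthogonal at every point of the orbit. The first summand contains the tautological plane, which carries the exponents $\pm1$.

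We apply~\cite{CE} to both surfaces. There are two cases. Either $\lambda_2(\tilde X,\pi^\ast\omega)=\lambda_2(X,\omega)$, and this number is less than $1$ by~\cite{Forni}. Or
$$
\lambda_2(\tilde X,\pi^\ast\omega)=\lim_{t\to\infty}\frac1t\log\|G^V(G_tR_\theta)\|\qquad\text{for almost every }\theta\,.
$$
In the second case the bound follows from Theorem~\ref{thm:twisted} by bounded convergence.
\end{proof}

By Remark~\ref{rem:examples}, Theorem~\ref{thm:covers} applies to every surface of genus two. It also applies to almost every surface of any stratum, with a constant depending only on the genus and on $s$.

Our constant depends on $s$ through Lemma~\ref{lem:riesz}, which is special to nilpotent groups. The following question is left open here.

\begin{problem}
\label{pb:all}
Let $(X,\omega)$ be a generic surface in the principal stratum of sufficiently large genus. Is $\lambda_2$ bounded away from $1$ over \emph{all} connected finite unramified covers of $X$?
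\end{problem}

Our method suggests that one should first exclude Forni subspaces on all these covers. This would already imply the closed case of the conjecture of A.~Putman and B.~Wieland~\cite{PW} in that genus. Indeed, a class with finite orbit under the mapping class group has constant Hodge norm, by the theorem of the fixed part.

\appendix

\section{The role of the hypotheses}
\label{s:examples}

\subsection{Surfaces with a Forni subspace}

The contraction inequality characterizes the surfaces with trivial Forni subspace.

\begin{lemma}
If the Forni subspace of $(X,\omega)$ is non-trivial, there is no $\delta>0$ for which~\eqref{eq:contraction} holds for all $1$-admissible bundles of rank two and all $\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forni}, there is a class $\xi$ with $\|\xi\|_h=1$ for all $h$. For small $\epsilon>0$ let $V$ be the bundle with fiber $\C=\R^2$ and monodromy $e^{i\epsilon\xi}$. Let $f_h$ be a primitive, on the universal cover, of the harmonic representative of $\xi$ for $h\omega$. We normalize it so that the function $f_h-f_{\mathrm{Id}}$ on $X$ has mean zero.

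The section $u_h=e^{i\epsilon f_h}$ satisfies $\|u_h\|=1$ and $\|du_h\|_h=\epsilon$. Take $\ell=u_{\mathrm{Id}}$. As $\epsilon\to0$ we have $\langle\ell,u_h\rangle\to1$, uniformly for $h$ in a compact set. So~\eqref{eq:duality} gives $\cN_\ell(h)\geq(1-o(1))/\epsilon$.

On the other hand, the smallest eigenvalue of $\Delta$ on $V$ is $\epsilon^2(1+o(1))$. This is the classical second order perturbation formula for the bottom eigenvalue (see~\cite{PS}), in which the first order correction vanishes because a harmonic form is co-closed. Hence $\cN_\ell(\mathrm{Id})\leq(1+o(1))/\epsilon$, and~\eqref{eq:contraction} fails for small $\epsilon$.
\end{proof}

\subsection{Branched covers}

Theorem~\ref{thm:covers} does not extend to branched covers, even with a fixed branch locus and $s=1$. For even $N\geq4$, the square-tiled surface $M_N(N-1,1,N-1,1)$ is a cyclic cover of a fixed torus, branched over four fixed points. Its second exponent is $1-2/N$, see~\cite{EKZ}.

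Let $X$ be a surface of genus two which is a branched cover of the same torus. A connected component of the normalized fiber product is a cyclic branched cover of $X$. It also covers $M_N(N-1,1,N-1,1)$, so its second exponent is at least $1-2/N$.

\end{document}
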